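# Matrix-exponential equations: two commuting blocks are decidable, six factors are not

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Matrix-Exponential Problem asks whether $e^{A_1t_1}\cdots e^{A_kt_k}=C$ has a solution in nonnegative reals. Ouaknine, Pouly, Sousa-Pinto and Worrell proved it decidable for commuting matrices and undecidable in general, and asked about two non-commuting matrices. We prove decidability whenever the product splits into two blocks of commuting factors. This answers their question, and it is sharp: three blocks give undecidability. We also prove undecidability with only six factors, for integer matrices of fixed dimension and a fixed target. The same construction shows that the Continuous Skolem Problem with two time parameters is undecidable.

## 1. Introduction

An instance of the **Matrix-Exponential Problem (MEP)** consists of square matrices $A_1,\dots,A_k,C$ of the same size with real algebraic entries. The question is whether there are reals $t_1,\dots,t_k\ge0$ with
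$$e^{A_1t_1}\cdots e^{A_kt_k}=C.$$
We say that the instance has $k$ *factors*. It has $b$ *blocks* if the list $A_1,\dots,A_k$ can be cut into $b$ consecutive sublists, each consisting of pairwise commuting matrices. Nothing is assumed about matrices in different blocks.

### Previous results

Ouaknine, Pouly, Sousa-Pinto and Worrell proved the following.

**Theorem A ([1]; see also [2]).** *MEP is decidable when $A_1,\dots,A_k$ commute, and undecidable in general.*

The journal paper [2] also proves that membership in matrix-exponential semigroups is undecidable. The conclusion of [1] poses the case of two non-commuting matrices as an open problem. Its discrete analogue was shown decidable by Bell, Halava, Harju, Karhumäki and Potapov [3].

The undecidability proof in [1] reduces from Hilbert's tenth problem. It uses a factor for each unknown and five more for each multiplication. Applied to a universal polynomial, it gives undecidability for some large, unspecified $k$. Recent reductions in the number of unknowns, such as [7], do not remove the cost of the multiplications. I know of no stronger results on MEP.

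### New results

**Theorem 1.**

(a) *MEP is decidable for instances with two blocks. In particular, solvability of $e^{As}e^{Bt}=C$ in $s,t\ge0$ is decidable for arbitrary real algebraic matrices $A,B,C$.*

(b) *MEP is undecidable for instances with three blocks, even for one fixed list of rational matrices $A_1,\dots,A_k$.*

Write $E_{ij}$ for the matrix units.

**Theorem 2.** *There is an $N$ for which the following problem is undecidable: given six integer $N\times N$ matrices $A_1,\dots,A_6$, are there $t_1,\dots,t_6\ge0$ with*
$$e^{A_1t_1}e^{A_2t_2}\cdots e^{A_6t_6}=I+E_{12}\,?$$

The *Continuous Skolem Problem* asks, for real algebraic $u,A,v$, whether $u^{T}e^{At}v=0$ for some $t\ge0$. Its decidability is a well-known open problem [4, 5]. Our construction settles the version with two time parameters.

**Theorem 3.** *In some fixed dimension it is undecidable, given commuting rational matrices $A,B$ and rational vectors $u,v$, whether $u^Te^{As+Bt}v=0$ for some $s,t\ge0$.*

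We do not settle MEP with three, four or five factors. The last two cases are at least as hard as the open problem just mentioned.

**Proposition 4.** *The Continuous Skolem Problem reduces to MEP with four factors.*

All these results are unconditional. The main contributions are Theorems 1(a), 2 and 3. Theorem 1(b) is a small modification of the reduction in [1], included to show that 1(a) is sharp.

Besides Theorem A and textbook algebraic number theory, we use only the Davis–Putnam–Robinson–Matiyasevich theorem [6]. It provides an undecidable set $\Omega\subseteq\mathbb N$ and an integer polynomial $U$, both fixed from now on, such that
$$n\in\Omega\iff \exists x\in\mathbb Z^\nu:\ U(n,x_1,\dots,x_\nu)=0. \tag{1}$$

### Adding constraints

We use three observations from [1].

* **Conjunction.** Two matrix-exponential equations in the same ordered list of variables can be combined by taking direct sums.
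* **Linear equations.** The equation $\sum c_it_i=c_0$ is expressed by the $2\times2$ matrices $A_i=c_iE_{12}$ and $C=I+c_0E_{12}$.
* **Periods.** The condition $t_j\in2\pi\mathbb Z$ is expressed by $A_j=E_{12}-E_{21}$, $A_i=0$ for $i\ne j$, and $C=I$.

In the last two constructions all the $A_i$ commute.

## 2. Proof of Theorem 1

### 2.1 Two blocks

Let $A_1,\dots,A_k$ commute, let $B_1,\dots,B_l$ commute, and consider
$$\prod_{i=1}^ke^{A_it_i}\prod_{j=1}^le^{B_jt_{k+j}}=C. \tag{2}$$
We will either find that (2) has no solution, or compute a commuting instance with exactly the same solutions. All computations below are linear algebra over the real algebraic numbers.

**Step 1: a commutative algebra.** Let $\mathcal A$ and $\mathcal B$ be the unital real matrix algebras generated by the $A_i$ and by the $B_j$ respectively. Then $\mathcal R=\mathcal A\times\mathcal B$ is a finite-dimensional commutative algebra. Put
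$$r_i=(A_i,0),\qquad r_{k+j}=(0,-B_j),\qquad g(t)=\exp\Big(\sum_{i=1}^{k+l}t_ir_i\Big).$$
The element $g(t)$ is a unit of $\mathcal R$. Equation (2) says that $g(t)$ lies in the linear subspace
$$W=\{(x,y)\in\mathcal R: x=Cy\}.$$

If the polynomial $\det x\cdot\det y$ vanishes identically on $W$, then (2) has no solution. Otherwise, compute an algebraic point $g_0=(x_0,y_0)\in W$ where it does not vanish. By Cayley–Hamilton, $g_0$ is a unit of $\mathcal R$.

For $(x,y)\in\mathcal R$, the product $g_0\cdot(x,y)$ lies in $W$ exactly when $x_0x=Cy_0y$. Since $Cy_0=x_0$, this means $x=y$. Hence
$$W=g_0\mathcal S,\qquad\text{where }\mathcal S=\{(x,x):x\in\mathcal A\cap\mathcal B\}.$$
Because $\mathcal S$ is a unital subalgebra, a unit $h$ of $\mathcal R$ belongs to $\mathcal S$ if and only if $h\mathcal S=\mathcal S$. So (2) is equivalent to
$$g_0^{-1}g(t)\,\mathcal S=\mathcal S. \tag{3}$$

**Step 2: turning (3) into a matrix equation.** We adapt Chevalley's construction of quotients of algebraic groups [11, §11].

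Let $f=\dim\mathcal S$, and let $v$ span the line $\bigwedge^f\mathcal S\subseteq\bigwedge^f\mathcal R$. Units of $\mathcal R$ act on $\bigwedge^f\mathcal R$ by multiplying every factor. A unit preserves $\mathcal S$ if and only if it has $v$ as an eigenvector.

Let $P$ be the action of $g_0$. The action of $g(t)$ is $\exp(\sum t_iD_i)$, where
$$D_i(z_1\wedge\dots\wedge z_f)=\sum_{j=1}^f z_1\wedge\dots\wedge r_iz_j\wedge\dots\wedge z_f .$$
The operators $P,D_1,\dots,D_{k+l}$ commute, since $\mathcal R$ is commutative. Compute the smallest subspace $V$ that contains $v$ and is invariant under all of them, and restrict them to $V$. Condition (3) says that $v$ is an eigenvector of
$$H_t=P^{-1}\exp\Big(\sum t_iD_i\Big)\in GL(V).$$

Every eigenspace of $H_t$ is invariant under $P$ and the $D_i$. By minimality of $V$, the vector $v$ is therefore an eigenvector if and only if $H_t$ is scalar. This holds if and only if conjugation by $H_t$ is the identity on $\operatorname{End}(V)$.

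Define operators on $\operatorname{End}(V)$ by
$$\widehat D_i(X)=D_iX-XD_i,\qquad \widehat P(X)=PXP^{-1}.$$
The $\widehat D_i$ commute, and $e^{t_i\widehat D_i}$ is conjugation by $e^{t_iD_i}$. Thus (2) is equivalent to
$$\prod_{i=1}^{k+l}e^{\widehat D_it_i}=\widehat P .$$
This is a commuting instance with real algebraic entries, so Theorem A decides it. ∎

### 2.2 Three blocks

Write each unknown in (1) as a difference of natural numbers and move negative terms to the other side. This gives polynomials $U^\pm$ with nonnegative coefficients such that $n\in\Omega$ if and only if $U^+(n,x)=U^-(n,x)$ is solvable in natural numbers.

This condition can be expressed by a system in nonnegative real variables that uses only linear equations, period conditions and squarings $v=u^2$:

* Introduce a variable for each intermediate value. Express a product $z=xy$ through $(x+y)^2=x^2+y^2+2z$.
* The conditions $\lambda\in2\pi\mathbb Z$, $\lambda=1+\lambda'$ and $\lambda+\lambda''=7$ force $\lambda=2\pi$. Then $x\in\mathbb N$ is equivalent to $\lambda x\in2\pi\mathbb Z$.
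* The input appears only in one linear equation, $x_0=n$.

For each squaring $v=u^2$, take fresh variables $p,p'$ and impose the $3\times3$ equation
$$e^{pE_{12}}\;e^{p'E_{23}}\;e^{-u(E_{12}+E_{23})}e^{-vE_{13}/2}=I.$$
The last two generators commute, and the equation is equivalent to
$$I+pE_{12}+p'E_{23}+pp'E_{13}=I+u(E_{12}+E_{23})+\tfrac12(u^2+v)E_{13}.$$
It therefore says exactly that $p=p'=u$ and $v=u^2$.

List all the variables $p$ first, then all the variables $p'$, then the remaining variables. In each of our matrix equations, the generators belonging to any one of these three groups commute. The direct sum therefore has three blocks. Only its target depends on $n$. ∎

## 3. Encoding a Diophantine equation in two real numbers

Let $\mathcal E$ be the set of functions $t\mapsto u^Te^{At}v$ with $u,A,v$ rational. It is a $\mathbb Q$-algebra: sums are represented by direct sums, and products by $A\otimes I+I\otimes A'$. It contains $t$, $\sin t$ and $\cos(t/2)$.

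**Proposition 5.** *There are functions $G\in\mathcal E$ and $F_n\in\mathcal E$ for $n\in\mathbb N$, with $G(0)=2$ and $F_n(0)=0$, such that*
$$n\in\Omega\iff\exists\, r\ge t\ge0:\quad r-t\in2\pi\mathbb Z\ \text{ and }\ F_n(r)+G(t)=0 .$$
*Moreover, $F_n$ is a fixed polynomial in $n$ with coefficients in $\mathcal E$.*

The last statement implies that $F_n(t)=u_n^Te^{At}v$ with $A,v$ fixed and $u_n$ computable from $n$.

The idea is that $r$ and $t$ encode algebraic integers $\xi$ and $\eta$ of a number field. The equation forces $\eta$ to be a unit whose other conjugates are all close to $(\sin t)/2\pi$. Since $\sin r=\sin t$, the conjugates of the algebraic integer $\xi/\eta$ can then be approximated from $r$ alone. The integer coordinates of $\xi/\eta$ serve as the unknowns of $U$.

The use of sines to enforce approximate integrality goes back to Richardson [8] and Wang [9]. Their one-variable encodings apply the sine to nonlinear arguments, which is not possible in $\mathcal E$. The use of units to construct simultaneous approximations is classical; see Peck [10].

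### 3.1 The number field

Fix a prime $p\equiv3\pmod4$ with $m=(p-1)/2\ge\nu+3$. Then $m$ is odd. Put $d=m-1$.

Let $\omega=2\cos(2\pi/p)$ and $K=\mathbb Q(\omega)\subset\mathbb R$, and let $\mathcal O$ be the ring of integers of $K$. The extension $K/\mathbb Q$ is cyclic of degree $m$. Fix a generator $\sigma$ of its Galois group.

**For an element $\xi$ of $K$, a subscript denotes a conjugate:** $\xi_j=\sigma^j(\xi)$, with indices modulo $m$. In particular $\xi_0=\xi$.

The conjugates $\omega_0,\dots,\omega_d$ form a $\mathbb Z$-basis of $\mathcal O$, and $\operatorname{Tr}\omega=-1$. Define $\alpha\in K$ by $\operatorname{Tr}(\alpha\omega_j)=\delta_{0j}$. Then $\alpha_0,\dots,\alpha_d$ is the trace-dual basis, so the $i$-th coordinate of $\xi$ is $\operatorname{Tr}(\alpha_i\xi)$. From $1=-\sum_j\omega_j$ we get $\operatorname{Tr}\alpha=-1$.

For variables $z=(z_0,\dots,z_d)$ put
$$\ell_i(z)=\sum_{j=0}^d\alpha_{i+j}z_j,\qquad R(n,z)=\prod_{k=0}^{d}U\big(n,\ell_{k+1}(z),\dots,\ell_{k+\nu}(z)\big).$$
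Applying $\sigma$ to the coefficients permutes the factors, so $R$ has rational coefficients. Let $\Delta\ge1$ bound its total degree in $(n,z)$.

For $a\in\mathcal O$, write $\mathbf a=(a_0,\dots,a_d)$. Then $\ell_i(\mathbf a)$ is the $i$-th coordinate of $a$, an integer. Consequently
$$R(n,\mathbf a)\in\mathbb Z,\qquad\text{and}\qquad R(n,\mathbf a)=0\ \Longrightarrow\ n\in\Omega. \tag{4}$$

### 3.2 Reading conjugates from a real number

Define
$$w(t)=\sin t,\qquad D(t)=\sum_{i=0}^d\big(1-\cos(\alpha_it)\big),\qquad y_j(t)=-\sum_{i=0}^d\omega_{i+j}\sin(\alpha_it)\quad(1\le j\le d).$$

These functions lie in $\mathcal E$. Indeed, let $T_\beta$ be the rational matrix of multiplication by $\beta\in K$. Then $\sum_i\beta_i\sin(\alpha_it)=\operatorname{tr}(T_\beta\sin(T_\alpha t))$, and likewise for the cosine. The matrices $\sin(T_\alpha t)$ and $\cos(T_\alpha t)$ are blocks of the exponential of $t\begin{pmatrix}0&T_\alpha\\-T_\alpha&0\end{pmatrix}$.

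For $t\in\mathbb R$ and $\eta=\sum k_i\omega_i\in\mathcal O$, put
$$\varphi_i=\alpha_it-2\pi k_i,\qquad h(t,\eta)=\max_i|\varphi_i|.$$

**Lemma 6.** *Write $h=h(t,\eta)$. The following hold with constants depending only on $K$.*

(i) *$D(t)=O(h^2)$. Conversely, for every $t$ there is an $\eta$ with $h^2=O(D(t))$.*

(ii) *$2\pi\eta_0=t+O(h)$. For $1\le j\le d$, we have $\eta_j=O(h)$ and $2\pi\eta_j=y_j(t)+O(h^3)$.*

(iii) *If $h$ is sufficiently small, then $h=O\big(\max(|w(t)|,|y_1(t)|,\dots,|y_d(t)|)\big)$.*

*Proof.* (i) We always have $1-\cos\varphi\le\varphi^2/2$. We can choose the $k_i$ so that $|\varphi_i|\le\pi$, and then $1-\cos\varphi_i\ge2\varphi_i^2/\pi^2$.

(ii) Put $\Lambda_j=\sum_i\omega_{i+j}\varphi_i$. By duality,
$$\Lambda_j=\delta_{0j}\,t-2\pi\eta_j.$$
Clearly $\Lambda_j=O(h)$. Since $\sin(\alpha_it)=\varphi_i+O(h^3)$, we also have $y_j(t)=-\Lambda_j+O(h^3)$ for $j\ge1$.

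(iii) The linear forms $\Lambda_0,\dots,\Lambda_d$ in $\varphi$ are independent, because the discriminant of $K$ is nonzero. Their sum is $-\sum\varphi_i$. Hence $\sum\varphi_i,\Lambda_1,\dots,\Lambda_d$ are also independent.

From $\operatorname{Tr}\alpha=-1$ we get $t\equiv-\sum\varphi_i\pmod{2\pi}$, so $w(t)=-\sum\varphi_i+O(h^3)$. Therefore
$$h=O\big(\max(|w(t)|,|y_1(t)|,\dots,|y_d(t)|)+h^3\big).$$
For small $h$, the cubic term can be absorbed into the left side. ∎

### 3.3 The functions $F_n$ and $G$

Let $\kappa=(2\pi)^m$, so $\kappa>100$. Let $c$ be the integer nearest to $\kappa$, and let $M=2\Delta+1$. Define elements of $\mathcal E$ by
$$q(r)=r\,w(r)^d,\qquad b_j(r)=r\,w(r)^{d-1}y_j(r)\quad(1\le j\le d),$$
$$\varepsilon=b_1+\dots+b_d,\qquad b_0=q-\varepsilon .$$
Let $Q(n,q,b)=q^\Delta R(n,b_0/q,\dots,b_d/q)$. This is a polynomial in $n,q,b$ with rational coefficients.

For a positive integer $L$ to be fixed in §3.4, put
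$$\Phi_n=(q-c)^2+L\varepsilon^4\Big(1+n^2+\sum_{j=0}^db_j^2\Big)+Q(n,q,b)^2-1,$$
$$F_n(r)=D(r)+\varepsilon(r)^{2dM}\,\Phi_n(r),$$
$$G(t)=D(t)+\big(1+\cos(t/2)\big)+t^2\sum_{j=1}^d\big(y_j(t)-w(t)\big)^{2d}.$$
These functions have the form required in Proposition 5, with $F_n(0)=0$ and $G(0)=2$.

All summands of $G$ are nonnegative. Since $\alpha_0/\alpha_1$ is irrational, $D$ vanishes only at $0$. Hence
$$G(t)>0\quad\text{for all }t. \tag{5}$$

### 3.4 A real solution implies $n\in\Omega$

Suppose that $r\ge t\ge0$, $r-t\in2\pi\mathbb Z$ and $F_n(r)+G(t)=0$. In this subsection $q,b_j,\varepsilon,\Phi_n$ are evaluated at $r$, and $w$ denotes the common value $\sin r=\sin t$.

By (5), we have $\varepsilon\ne0$ and $-1\le\Phi_n<0$. Put $\mu=|\varepsilon|$ and $\rho=\mu^M$. The definitions of $\Phi_n$ and $F_n$ give
$$|q-\kappa|<2,\qquad |Q(n,q,b)|<1,\qquad \mu<L^{-1/4},\qquad n\le\mu^{-2},\qquad |b_j|\le\mu^{-2}, \tag{6}$$
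$$D(r)+G(t)\le\rho^{2d}. \tag{7}$$

All implied constants in this subsection depend only on $K$, $R$ and $\Delta$. In particular, they are independent of $L,n,r,t$. The argument needs $\mu$ to lie below finitely many positive thresholds determined by these constants. **We fix $L$ so large that $\mu<L^{-1/4}$ guarantees this.**

By (7) and Lemma 6(i), there are $\eta,\xi\in\mathcal O$ with
$$h:=h(t,\eta)=O(\rho),\qquad h':=h(r,\xi)=O(\rho).$$

**Step 1: $\eta$ is a unit.** By (7), $\cos(t/2)<0$, so $r\ge t>\pi$. Lemma 6(ii) gives
$$2\pi\eta_0=t(1+O(\rho)),\qquad 2\pi\xi_0=r(1+O(\rho)). \tag{8}$$
In particular $\eta\neq0$. Its norm therefore satisfies $1\le|\operatorname{Nm}\eta|=O(th^d)$, so $t^{-1/d}=O(h)$. Using (7) again,
$$|y_j(t)-w|\le\rho\,t^{-1/d}=O(\rho h).$$
Lemma 6(iii) now gives $h=O(|w|+\rho h)$, and hence $h=O(|w|)$. By Lemma 6(ii),
$$2\pi\eta_j=w(1+O(\rho))\qquad(1\le j\le d). \tag{9}$$
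Multiplying the estimates for all the conjugates yields
$$\kappa\operatorname{Nm}\eta=tw^d(1+O(\rho)). \tag{10}$$
Since $t\le r$, we have $|tw^d|\le|q|<\kappa+2$. So $|\operatorname{Nm}\eta|<2$, and $\eta$ is a unit.

It follows that $a=\xi/\eta$ belongs to $\mathcal O$. By (10), $|tw^d|=\kappa(1+O(\rho))$. Combining this with (8) and $r/t=q/|tw^d|$ gives $a_0=(q/\kappa)(1+O(\rho))$. Thus
$$|a_0-1|<\tfrac12. \tag{11}$$

**Step 2: the conjugates of $a$.** Put $z_j=b_j/q$ for $0\le j\le d$. Since $q>2$,
$$|z_j|\le\mu^{-2},\qquad \sum_{j=0}^dz_j=1,\qquad |z_0-1|\le\mu .$$
For $j\ge1$ we have $y_j(r)=wz_j$. So Lemma 6(iii) gives $h'=O(|w|\mu^{-2})$. Together with $h'=O(\rho)$, this gives $h'^3=O(|w|\rho^2\mu^{-2})$. By Lemma 6(ii),
$$2\pi\xi_j=w\big(z_j+O(\rho^2\mu^{-2})\big)\qquad(1\le j\le d).$$
Here $w\ne0$ because $q\ne0$. Dividing by (9), we obtain for $1\le j\le d$
$$a_j=z_j+O(\rho\mu^{-2}). \tag{12}$$
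Summing over $j$,
$$\operatorname{Tr}a-1=a_0-z_0+O(\rho\mu^{-2}).$$
The left side is an integer. By (11) and $\rho\mu^{-2}\le\mu$, the right side has absolute value at most $\frac12+O(\mu)<1$. So both sides vanish, and (12) holds for $j=0$ as well.

**Step 3: the Diophantine equation.** The numbers $n,z_j,a_j$ are all $O(\mu^{-2})$. By (12) and the mean value theorem,
$$R(n,\mathbf a)-R(n,z)=O\big(\mu^{-2(\Delta-1)}\cdot\rho\mu^{-2}\big)=O(\mu).$$
By (6), $|R(n,z)|=|Q(n,q,b)|/q^\Delta<\frac12$. Hence $|R(n,\mathbf a)|<1$, and (4) gives $n\in\Omega$.

### 3.5 If $n\in\Omega$, there is a real solution

Fix $n$ and $x\in\mathbb Z^\nu$ with $U(n,x)=0$. Implied constants may now depend on these data and on $L$.

**Step 1: choosing $a$.** Let $a'=\sum_{i=0}^\nu x_i\omega_i$, with the integer $x_0$ chosen so that $\operatorname{Tr}a'=1$. Let
$$\beta=\pm(\omega_{\nu+1}-\omega_0),\qquad\gamma=\omega_{\nu+2}-\omega_0,$$
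with the sign chosen so that $\beta>0$. For integers $k,l$, the element $a=a'+k\gamma+l\beta$ has trace $1$, and its coordinates numbered $1,\dots,\nu$ are $x_1,\dots,x_\nu$. Hence $R(n,\mathbf a)=0$.

The ratio $\gamma/\beta$ is irrational. So there are reduced fractions $J/H$, with $H$ arbitrarily large, such that $|\gamma/\beta-J/H|<H^{-2}$. The numbers $kJ/H+l$, with $0\le k<H$ and $l\in\mathbb Z$, run through all multiples of $1/H$. Choose $k,l$ so that
$$\frac{a'-1}{\beta}+\frac{kJ}{H}+l\in\Big(\frac1H,\frac2H\Big].$$
Then $0<a_0-1<3\beta/H$. Also $k,l=O(H)$, so $a_j=O(H)$ for all $j$.

Put
$$q^*=\kappa a_0,\qquad b_j^*=q^*a_j\quad(0\le j\le d),\qquad\varepsilon^*=q^*(1-a_0)\ne0.$$
Since $\operatorname{Tr}a=1$, we have $\varepsilon^*=b_1^*+\dots+b_d^*$ and $b_0^*=q^*-\varepsilon^*$. Also $Q(n,q^*,b^*)=0$.

Substitute these values into the formula for $\Phi_n$. As $\varepsilon^*=O(1/H)$ and $b_j^*=O(H)$, the result is
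$$\Phi^*=(\kappa-c)^2-1+O(1/H).$$
Fix $H$, and with it $a$, so that $\Phi^*<0$. Constants below may also depend on $a$.

**Step 2: choosing a unit.** The totally positive units congruent to $1$ modulo $2\mathcal O$ have finite index in $\mathcal O^\times$. By Dirichlet's unit theorem, their vectors $(\log\eta_0,\dots,\log\eta_d)$ form a full lattice in the hyperplane of vectors with sum zero.

The quotient of this hyperplane by the lattice is a compact group. So arbitrarily large integer multiples of $(d,-1,\dots,-1)$ come arbitrarily close to the lattice. We obtain a sequence of such units $\eta$ along which
$$\eta_1\to0,\qquad \eta_j/\eta_1\to1\quad(1\le j\le d).$$
All limits below are taken along this sequence. Put
$$\theta=2\pi\eta_1,\qquad t=2\pi\operatorname{Tr}\eta+\theta,\qquad r=2\pi\operatorname{Tr}(a\eta)+\theta .$$
Then $r-t\in2\pi\mathbb Z$ and $w(r)=w(t)=\sin\theta=\theta(1+o(1))$.

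Let $(\tau,\xi)$ be either $(t,\eta)$ or $(r,a\eta)$. For $1\le j\le d$ we have $\xi_j=O(\theta)$. Therefore $\tau=2\pi\xi_0+O(\theta)$, and the $i$-th coordinate of $\xi$ is
$$\operatorname{Tr}(\alpha_i\xi)=\alpha_i\xi_0+O(\theta).$$
Thus $h(\tau,\xi)=O(\theta)$. By Lemma 6,
$$D(t)\to0,\qquad D(r)\to0,\qquad y_j(t)/\theta\to1,\qquad y_j(r)/\theta\to a_j .$$
Since $\operatorname{Nm}\eta=1$, we also have
$$t\theta^d\to\kappa,\qquad r\theta^d\to\kappa a_0.$$
Finally, $\operatorname{Tr}\eta\equiv m\equiv1\pmod2$, so $\cos(t/2)\to-1$.

These limits show that $G(t)\to0$. They also show that $q(r),b_j(r),\varepsilon(r)$ tend to $q^*,b_j^*,\varepsilon^*$. Hence
$$F_n(r)+G(t)\longrightarrow(\varepsilon^*)^{2dM}\Phi^*<0 .$$
Since $t\to\infty$ and $r/t\to a_0>1$, some member of the sequence satisfies $r>t>0$ and $F_n(r)+G(t)<0$.

**Step 3: an exact zero.** Increase $r$ and $t$ by the same amount until $r$ is a multiple of $\pi$. At that point $w(r)=0$, so $\varepsilon(r)=0$ and
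$$F_n(r)+G(t)=D(r)+G(t)>0.$$
By the intermediate value theorem, $F_n(r)+G(t)$ vanishes somewhere along the way. The difference $r-t$ has not changed. This proves Proposition 5. ∎

### 3.6 Proof of Theorem 3

The functions $u^Te^{As+Bt}v$ with rational data and $AB=BA$ are effectively closed under sums and products, by the same constructions as for $\mathcal E$. They include $F_n(s+t)$, $G(t)$ and $\cos s$. So they include
$$\big(F_n(s+t)+G(t)\big)^2+(1-\cos s),$$
with a representation computable from $n$ whose dimension does not depend on $n$. By Proposition 5, this function has a zero with $s,t\ge0$ if and only if $n\in\Omega$. ∎

## 4. Six factors

MEP prescribes every entry of the product. We therefore need a short product that computes a given function in one entry and is constant in all the others.

Index matrices by $\{0\}\sqcup V\sqcup\{\infty\}$, where $V$ is a finite set. Write $Z(x)=I+xE_{0\infty}$, so that $Z(x)Z(x')=Z(x+x')$.

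**Lemma 7.** *Let $f(\tau)=u^Te^{A\tau}v$, where $A$ is indexed by $V$. One can compute matrices $S_1,\dots,S_4$, over the field generated by the entries of $u,A,v$, such that*
$$e^{S_1\tau}e^{S_2\tau}e^{S_3\tau}e^{S_4\tau}=Z\big(f(\tau)-f(0)\big)\qquad\text{for all }\tau.$$
*In each $S_i$, column $0$ and row $\infty$ are zero.*

*Proof.* For a row vector $g$ put
$$X(g)=\begin{pmatrix}1&g&0\\0&I&0\\0&0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0&0\\0&I&v\\0&0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&0&0\\0&A&0\\0&0&0\end{pmatrix}.$$
Direct multiplication gives
$$X(g)\,Y\,X(g)^{-1}Y^{-1}=Z(gv),\qquad e^{-S\tau}X(g)e^{S\tau}=X(ge^{A\tau}).$$
Let $X=X(u^T)$ and $X_\tau=X(u^Te^{A\tau})$. Define
$$S_1=-S,\qquad S_2=XSX^{-1},$$
$$S_3=-(XY)S(XY)^{-1},\qquad S_4=(XYX^{-1})S(XYX^{-1})^{-1}.$$
After cancellation, the product of the four exponentials is
$$\begin{aligned}
(e^{-S\tau}Xe^{S\tau})\,Y\,(e^{-S\tau}X^{-1}e^{S\tau})\,XY^{-1}X^{-1}
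&=(X_\tau YX_\tau^{-1}Y^{-1})(YXY^{-1}X^{-1})\\
&=Z(f(\tau))\,Z(-f(0)).
\end{aligned}$$
Both $X$ and $Y$ agree with the identity in column $0$ and in row $\infty$. Conjugation by them therefore preserves the vanishing of that column and row. ∎

**Proof of Proposition 4.** Apply Lemma 7 to the given function $f$. Take the target $Z(-f(0))$, and add the linear constraints $t_1=t_2=t_3=t_4$. The resulting instance is solvable exactly when $f$ has a nonnegative zero. ∎

**Proof of Theorem 2.** Given $n$, apply Lemma 7 to $-F_n/2$ and to $-G/2$, using disjoint index sets $V$ and $V'$. Call the resulting rational matrices $S_i$ and $S_i'$. Pad them with zeros so that all are indexed by $\{0\}\sqcup V\sqcup V'\sqcup\{\infty\}$.

The nonzero columns of $S_i$ have indices in $V\cup\{\infty\}$, while the nonzero rows of $S_j'$ have indices in $\{0\}\cup V'$. Thus $S_iS_j'=0$, and symmetrically $S_j'S_i=0$. In particular, every $S_i$ commutes with every $S_j'$.

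Define
$$\begin{aligned}
A_1&=S_1+S_1',&\qquad A_2&=S_2-S_1',&\qquad A_3&=S_2+S_2',\\
A_4&=S_3+S_3',& A_5&=S_4-S_3',& A_6&=S_4+S_4'.
\end{aligned}$$
By direct sums, add the constraints
$$t_1=t_2+t_3,\qquad t_4=t_1,\qquad t_5=t_2,\qquad t_6=t_3,\qquad t_2\in2\pi\mathbb Z .$$
These add no factors, and each has the identity matrix as its target. Their nonnegative solutions are exactly the tuples
$$(t_1,\dots,t_6)=(r,\ r-t,\ t,\ r,\ r-t,\ t),\qquad r\ge t\ge0,\quad r-t\in2\pi\mathbb Z.$$

For such a tuple, separating primed from unprimed matrices gives
$$\prod_{i=1}^6e^{A_it_i}=\prod_{i=1}^4e^{S_ir}\cdot\prod_{i=1}^4e^{S_i't}=Z\Big(1-\frac{F_n(r)+G(t)}2\Big),$$
where we used $F_n(0)=0$ and $G(0)=2$. By Proposition 5, the constrained equation with target $Z(1)$ is solvable if and only if $n\in\Omega$.

The instance is computable from $n$, and its dimension $N$ does not depend on $n$. After a permutation of the basis, its full target is $I+E_{12}$. Finally, multiply all six matrices by a common positive denominator. This makes them integral and only rescales the times. Since $\Omega$ is undecidable, Theorem 2 follows. ∎
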